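\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\teich}{\mathcal T}
\newcommand{\B}{\mathcal B}
\newcommand{\mcr}{\mathrm{MCR}}
\newcommand{\vst}{\mathbf v}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title[The local shape of the unit tangent spheres]{The local shape of the unit tangent spheres of Thurston's metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a closed surface, the faces of the unit ball of Thurston's norm on a tangent space of Teichm\"uller space correspond to the chain-recurrent geodesic laminations. We prove a sharp quantitative form of this correspondence. Seen from the centroid of any face, the whole ball agrees, up to a homothety of bounded ratio, with an explicit convex body read off from a sequence of train tracks. The bound does not depend on the face. It follows that the norm is convex transversally to its faces with the uniform and optimal modulus $\delta/\log^2\delta$. We also compute the order of contact of the unit sphere with its support hyperplanes. At a lamination with finitely many leaves we obtain an exact second term. At almost every measured lamination the orders are $\eps(\log 1/\eps)^{\theta-1+o(1)}$, where $\theta$ runs through the Kontsevich--Zorich exponents other than the top one.
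\end{abstract}

\maketitle

\section{Introduction}

In \cite{ThM}, Thurston compared two hyperbolic structures on a surface by means of the best Lipschitz map between them, and showed that the resulting asymmetric metric on Teichm\"uller space is Finsler. The unit ball of its norm is far from strictly convex: almost all of its boundary is covered by facets, one for each simple closed curve. Bar-Natan, Ohshika and Papadopoulos \cite{BOP} found all the faces of this ball. They are indexed by the chain-recurrent geodesic laminations, and the extreme points are the stretch vectors along the maximal ones. Ohshika and Papadopoulos \cite{OP} then computed the dimension of each face and proved that the combinatorial type of the ball is independent of the base point. These results tell us in which directions one can move from a unit vector without leaving the unit sphere. Here we determine how fast one leaves it in the other directions.

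Let $S$ be a closed orientable surface of genus $g\ge2$ and let $x$ be a point of its Teichm\"uller space $\teich(S)$. We write $\|\cdot\|$ for Thurston's norm on $T_x\teich(S)$ and $\B$ for its closed unit ball, and we fix an auxiliary Euclidean norm $|\cdot|$. A \emph{face} is a non-empty proper convex subset of $\B$ which contains every segment of $\B$ whose interior it meets. The face of a chain-recurrent lamination $\lambda$ is denoted by $F_\lambda$. For each large $h$, a neighbourhood of $\lambda$ of width about $e^{-h}$ collapses to a train track $\tau_h(\lambda)$. Let $\Gamma_h(\lambda)$ be the set of closed geodesics represented by closed train paths which pass each switch at most once in each direction. Its cardinality is bounded in terms of $g$. We put
\begin{equation}\label{K}
K_\lambda=\{w : |w|\le1,\ d\ell_\gamma(w)\le he^{-2h}\text{ for all integers }h\ge h_0\text{ and }\gamma\in\Gamma_h(\lambda)\},
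\end{equation}
where $\ell_\gamma$ is the length function of $\gamma$ and $h_0$ depends only on $x$. Our main result, Theorem~\ref{main}, says that the centroid $b_\lambda$ of $F_\lambda$ satisfies
\[
b_\lambda+C^{-1}K_\lambda\subset\B\subset b_\lambda+CK_\lambda,
\]
with one constant $C$ for all $\lambda$.

We give three applications. Theorem~\ref{modulus} states that if $v$ lies in a face $F$, and $w$ is a vector with $|w|\le1$ at distance $\delta$ from the linear span of $F$, then
\[
\|v+w\|+\|v-w\|\ge2+\kappa\,\frac{\delta}{\log^2(e/\delta)}.
\]
The constant $\kappa>0$ depends only on $x$, and the order of the last term is optimal for every $x$. When $F$ is a single stretch vector, this is the sharp uniform form of the extreme point theorem of \cite{BOP}. Theorem~\ref{finite} treats laminations with finitely many leaves, for which $\|v+\eps w\|$ has an explicit second-order term of size $\eps/\log(1/\eps)$. Theorem~\ref{KZ} treats the stretch vector $v$ along a typical measured lamination. The support hyperplane at $v$ carries a complete flag, on whose successive strata
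\[
\|v+\eps w\|=1+\eps\,(\log1/\eps)^{\theta_i-1+o(1)}.
\]
Here the $\theta_i$ are Lyapunov exponents of the Kontsevich--Zorich cocycle over the Teichm\"uller geodesic flow. Thus these exponents can be read off from the unit sphere of Thurston's metric at a single point of $\teich(S)$.

The earlier quantitative results known to us concern the sizes of particular faces: see \cite[\S10]{ThM}, the estimates of Dumas, Lenzhen, Rafi and Tao for the once-punctured torus \cite{DLRT}, and those of Huang, Ohshika and Papadopoulos for certain pairs of stretch vectors \cite{HOP}. For a different norm, on the homology of a punctured torus, flatness at irrational directions was studied by McShane and Rivin \cite{MR}. The role of Lyapunov exponents in the asymptotics of leaves was discovered by Zorich \cite{Zo} and developed by Forni \cite{Fo}. Our counting of spikes follows Bonahon \cite{Bo}, and the $1$-form of Lemma~\ref{form} is a standard device in the theory of Anosov flows (compare \cite{FH}). We use the face theorem of \cite{BOP} as an input. As in that paper, only closed surfaces are considered, and we do not estimate how our constants depend on $x$.

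\section{Preliminaries}

\subsection{Thurston's norm}
The point $x$ is fixed. Unless we say otherwise, the constants $C$ and $\kappa$, and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$, depend only on $x$ and $|\cdot|$. In particular they do not depend on any lamination.

Let $M$ be the unit tangent bundle of $(S,x)$, with geodesic flow $\phi_t$ and flip $\iota(z)=-z$. Closed geodesics are regarded as closed orbits in $M$, and need not be simple or primitive. Thurston's norm is $\|v\|=\sup_\gamma d\ell_\gamma(v)/\ell_\gamma(x)$, where $\gamma$ ranges over the simple closed geodesics. For any closed geodesic $\gamma$ we define the \emph{deficit}
\[
D_v(\gamma)=\ell_\gamma(x)-d\ell_\gamma(v),
\]
which is an affine function of $v$.

For a geodesic lamination $\lambda$, let $\hat\lambda\subset M$ be the set of unit vectors tangent to its leaves. Put $\psi(r)=r^2\log(e/r)$ for $r\le1$ and $\psi(r)=1$ for $r\ge1$. This function is non-decreasing and $\psi(2r)\le4\psi(r)$. We set
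\[
E_\lambda(\gamma)=\int_\gamma\psi\big(d(z,\hat\lambda)\big)\,dt .
\]
Since $d(\phi_tz,\hat\lambda)\asymp d(z,\hat\lambda)$ for $|t|\le1$, we have
\begin{equation}\label{pointwise}
\psi\big(d(z,\hat\lambda)\big)\lesssim E_\lambda(\gamma)\qquad\text{for every }z\in\gamma .
\end{equation}

\subsection{Stretch vectors and faces}
A non-empty geodesic lamination is \emph{chain-recurrent} if it is a Hausdorff limit of simple multicurves. Let $\mcr$ be the set of maximal chain-recurrent laminations. It is compact in the Hausdorff topology, and the complement of any $\nu\in\mcr$ consists of $4g-4$ ideal triangles \cite[\S2]{BOP}.

We use coordinates $(\xi,y)$ on the upper half-plane. In the ideal triangle with vertices $0,1,\infty$, the \emph{spike} at $\infty$ is the part where $y\ge1$, and $\log y$ is the \emph{depth}. The other two spikes are defined by symmetry, and what remains is the \emph{central region}. For $\nu\in\mcr$, Thurston \cite[\S4]{ThM} constructed an analytic path $x_t$ with $x_0=x$ and $e^t$-Lipschitz homeomorphisms $\Phi_t\colon(S,x)\to(S,x_t)$. They multiply length along $\nu$ by $e^t$, are isometric on central regions, and are given on spikes by $(\xi,y)\mapsto(\xi,y^{e^t})$. The initial velocity of $x_t$ is the \emph{stretch vector} $\vst(\nu)$.

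\begin{theorem}[{\cite[\S4]{BOP}}]\label{BOP}
The faces of $\B$ are exactly the convex hulls
\[
F_\lambda=\operatorname{conv}\{\vst(\nu):\nu\in\mcr,\ \nu\supset\lambda\},
\]
where $\lambda$ is chain-recurrent. The extreme points of $\B$ are the vectors $\vst(\nu)$ with $\nu\in\mcr$.
\end{theorem}

\subsection{Horocyclic train tracks}\label{tracks}
Fix $\nu\in\mcr$. For $h\ge1$, let $U_h$ be the union of $\nu$ and the points of depth at least $h$ in the spikes. Its complement consists of $4g-4$ open hexagons, each with three geodesic sides of length $2h$ and three horocyclic sides.

The leaves of $\nu$ and the vertical geodesics of the spikes define a Lipschitz line field on $U_1$, whose orthogonal curves form the horocyclic foliation \cite{ThM}. A \emph{tie} of level $h$ is a component of the intersection of a horocyclic leaf with $U_h$; it may be a point. Let $\hat U_h\subset M$ be the double cover of $U_h$ formed by the unit vectors tangent to the line field. It is connected, because the line field is not orientable around a hexagon. Ties lift to $\hat U_h$, and the flow carries arcs of ties to arcs of ties as long as they stay in $\hat U_h$.

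\begin{lemma}\label{ties}
There is $h_1$ such that every tie of level $h\ge h_1$ is a compact arc of length $\lesssim e^{-h}$. The depths at which it crosses a given spike are separated by a positive constant.
\end{lemma}

\begin{proof}
Let $s$ be the systole, and take a subarc of a tie of length at most $s/2$. If it crosses a spike twice, then part of it forms a loop with a segment of one side of the spike. This loop is essential, since in the universal cover a horocyclic leaf meets a leaf of $\nu$ at most once. Hence the two depths differ by at least $s/2$. A crossing at depth $t$ has length $e^{-t}$, and $\nu$ meets the subarc in a null set. Summing geometric series, we see that the subarc has length $\lesssim e^{-h}$. For large $h$ this is less than $s/2$, so the whole tie is shorter than $s/2$.
\end{proof}

The ties containing horocyclic sides of hexagons cut $U_h$ into boundedly many rectangles, some of which may be segments. Collapsing each tie to a point turns $U_h$ into a train track $\tau_h$, and $\hat U_h$ into a homotopy equivalent metric graph $G_h$, directed by the flow. The graph $G_h$ has boundedly many edges and total length $24(g-1)h$. A \emph{circuit} is an embedded directed loop. We write $L(\sigma)$ for the length of a directed path $\sigma$.

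For $k\le h$, the inclusion $\hat U_h\subset\hat U_k$ is a homotopy equivalence. It induces a map $G_h\to G_k$ which preserves directions and lengths of paths. By Lemma~\ref{ties}, the fibres of $G_h\to G_{h-1}$ have bounded cardinality. We identify the real homology and cohomology of all these spaces, and denote them by $H_1$ and $H^1$. The $(-1)$-eigenspace $H^-$ of $\iota^*$ on $H^1$ has dimension $-\chi(U_h)=6g-6$.

If $\lambda\subset\nu$ is chain-recurrent, we denote by $\tau_h(\lambda)\subset\tau_h$ and $G_h(\lambda)\subset G_h$ the images of $\lambda$ and $\hat\lambda$. They are unions of edges, and $G_h(\nu)=G_h$. The subspaces $W_h=H_1(G_h(\lambda))$ of $H_1$ decrease with $h$. Hence for large $h$ they are equal to a fixed subspace $W$, which is invariant under $\iota$.

\subsection{Closed geodesics near a lamination}\label{near}
A \emph{staircase} is a loop in some $\hat U_h$ made of finitely many flow segments and arcs of ties. A geodesic segment of small length $d$ joining two sides of an ideal triangle lies in a spike, at depth at least $\log(1/d)-C$. As the line field is Lipschitz, this has the following two consequences.
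\begin{itemize}
\item[(a)] If $z,z'\in\hat\nu$ are at small distance $d$, then for some $|t|\lesssim d$ the vectors $\phi_tz$ and $z'$ are joined by an arc of length $\lesssim d$ in a tie of level $\log(1/d)-C$.
\item[(b)] Two loops in $\hat U_{h_1+1}$ which are uniformly close enough are homotopic in $\hat U_{h_1}$, by the lift of the geodesic homotopy.
\end{itemize}

Let $r_0>0$ be a small constant, and let $\gamma$ be a closed geodesic in the $r_0$-neighbourhood of $\hat\lambda$. Divide $\gamma$ by points $p_j$ into arcs of equal length $T\asymp1$. Let $z_j\in\hat\lambda$ be a nearest point to $p_j$, at distance $d_j$. Then
\begin{equation}\label{sum}
\sum_j\psi(d_j)\lesssim E_\lambda(\gamma).
\end{equation}
By (a), we can follow the flow from $z_j$ for a time $T+O(d_j)$, and then reach $z_{j+1}$ by an arc of length $\lesssim d_j$ in a tie of level $\log(1/d_j)-C$. This produces a staircase $\hat\gamma$ close to $\gamma$. By (b), its class $[\gamma]\in H_1$ depends only on $\gamma$. If $\gamma$ lies within $\kappa e^{-h}$ of $\hat\lambda$, then $\hat\gamma$ projects to a closed directed path in $G_h(\lambda)$.

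\begin{lemma}\label{shadow}
There is an integer $h_0>h_1+1$ such that the following hold for $h\ge h_0$.
\begin{enumerate}
\item Every edge of $G_h(\lambda)$ lies on a circuit of $G_h(\lambda)$.
\item A circuit $\sigma$ of $G_h(\lambda)$ satisfies $1\lesssim L(\sigma)\lesssim h$, and its projection to $S$ is homotopic to a closed geodesic $\gamma_\sigma$ with
\[
[\gamma_\sigma]=\sigma,\qquad\ell_{\gamma_\sigma}(x)=L(\sigma)+O(e^{-h}),\qquad E_\lambda(\gamma_\sigma)\lesssim he^{-2h}.
\]
This geodesic stays within $Ce^{-h}\le r_0/2$ of $\hat\lambda$, and passes within $Ce^{-h}$ of every vector lying over $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply the construction above to the components of a multicurve very close to $\lambda$. We obtain closed directed paths in $G_h(\lambda)$ through every edge.

For (2), lift $\sigma$ to a staircase made of boundedly many segments of $\hat\lambda$ and arcs of length $\lesssim e^{-h}$. It is not null-homologous, so by (b) it is not short. The Anosov closing lemma gives a closed geodesic following it within $Ce^{-h}$, of length $L(\sigma)+O(e^{-h})$. Along a segment of length $T$, the distance from this geodesic to the leaf is $\lesssim e^{-h}(e^{-t}+e^{t-T})$. Integrating gives the bound on $E_\lambda$.
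\end{proof}

The set $\Gamma_h(\lambda)$ in \eqref{K} is the set of these geodesics $\gamma_\sigma$. It is defined using any $\nu\in\mcr$ containing $\lambda$.

We norm $H_1$ by the largest absolute value of a coefficient in $G_{h_0}$, and write $|\cdot|$ for the dual norms on $H^1$ and on the duals of subspaces of $H_1$.

\begin{lemma}\label{growth}
Let $h_0\le k\le h$.
\begin{enumerate}
\item A cycle of $G_k$ with coefficients in $[-1,1]$ is homologous to a cycle of $G_h$ with coefficients $O(1+h-k)$.
\item For $c\in H^1$, the restriction of $c$ to $W_h$ has norm $\lesssim h\max_\sigma|c(\sigma)|$, where $\sigma$ ranges over the circuits of $G_h(\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) It suffices to treat an embedded loop. Lift it to a staircase made of boundedly many arcs of ties of level $k$ and segments lying over geodesic sides of hexagons. By Lemma~\ref{ties}, these arcs cross spikes $O(1+h-k)$ times at depths less than $h$. Replace each such crossing by the homotopic path which runs along one side of the spike to depth $h$, crosses there, and returns along the other side. The new loop lies in $\hat U_h$. It consists of arcs of ties and $O(1+h-k)$ segments over geodesic sides of hexagons of level $h$. A tie has only two ends, so each of these segments passes at most twice over an interior point of an edge of $G_h$.

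(2) By (1), a class of norm one in $W_h$ is a cycle of $G_h(\lambda)$ with coefficients $O(h)$. By Lemma~\ref{shadow}(1), it becomes non-negative when we add $Ch$ times the sum of all circuits of $G_h(\lambda)$. A non-negative cycle is a non-negative combination of the circuits in its support. So the class is a combination of boundedly many circuits with coefficients $O(h)$.
\end{proof}

\section{Variation of length near a lamination}

\subsection{A lower bound for the deficit}

\begin{proposition}\label{lower}
For every $\nu\in\mcr$ and every closed geodesic $\gamma$, we have $D_{\vst(\nu)}(\gamma)\gtrsim E_\nu(\gamma)$.
\end{proposition}

\begin{proof}
If $\gamma$ is a leaf, both sides vanish. Otherwise $\gamma$ meets $\nu$ in a null set. For a unit vector $z$ based off $\nu$, let $\rho(z)$ be the derivative of $e^t-|D\Phi_t(z)|$ at $t=0$. Then $\rho=1$ in the central regions. In a spike,
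\[
\rho=(1+\log y)\sin^2\vartheta,
\]
where $\vartheta$ is the angle with the vertical. Since $\ell_\gamma(x_t)$ is at most the length of $\Phi_t(\gamma)$ and $|D\Phi_t|\le e^t$, Fatou's lemma gives $D_{\vst(\nu)}(\gamma)\ge\int_\gamma\rho$.

It therefore suffices to prove $\int_\beta\rho\gtrsim\int_\beta\psi(d)$ for a geodesic segment $\beta$ joining two sides of an ideal triangle. Here $d(t)$ is the distance from $\beta'(t)$ to the set of unit vectors tangent to the sides.

Place the triangle at $0,1,\infty$. Let $\beta$ have length $T$ and lie on a Euclidean circle of radius $R$. Then $\sin\vartheta=y/R$ and $|d\xi/dt|=y^2/R$. If the greatest height $y_*$ of $\beta$ is attained at time $t_*$, then $y(t)\asymp y_*e^{-|t-t_*|}$. Put $s_*=y_*/R$.

Suppose that $y_*\ge e$ and that $\xi$ varies by at least $1/2$ along $\beta$. Then $1/2\le\int y^2/R\lesssim y_*s_*$. For $|t-t_*|\le1$ the segment is in the spike at $\infty$, and there $\rho\gtrsim\psi(s_*)$. So under these hypotheses
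\begin{equation}\label{spike}
s_*\gtrsim1/y_*\qquad\text{and}\qquad\int_\beta\rho\gtrsim\min(1,T)\,\psi(s_*).
\end{equation}

Now normalise $\beta$ to run from $(0,y_0)$ to $(1,y_1)$. On its ascending part $\xi\lesssim y^2/R$, and on its descending part $1-\xi\lesssim y^2/R$. Hence $d\lesssim y/R$, and
\begin{equation}\label{vertical}
\int_\beta\psi(d)\lesssim\min(1,T)\,\psi(s_*).
\end{equation}
Let $\eta=\max(y_0,y_1)$. There are three cases.

If $\eta\ge e$, we combine \eqref{spike} and \eqref{vertical}.

If $1/e\le\eta\le e$, then $\int_\beta\psi(d)\lesssim1$ by \eqref{vertical}. These segments form a compact family once we include the rays with $\min(y_0,y_1)=0$. On this family $\int_\beta\rho$ is positive and lower semicontinuous, hence bounded below by a positive constant.

If $\eta\le1/e$, we may assume that $\eta=y_0$. Inversion in the unit circle preserves the triangle. It takes $\beta$ to a descending segment from $(0,1/\eta)$ to $(1+y_1^2)^{-1}(1,y_1)$. Thus $T\ge1$, and \eqref{spike} applied to this segment gives $\int_\beta\rho\gtrsim\psi(\eta)$. On the other hand, both endpoints of $\beta$ are within $\eta$ of the third side. Hence $d(t)\lesssim\eta(e^{-t}+e^{t-T})$ and $\int_\beta\psi(d)\lesssim\psi(\eta)$.
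\end{proof}

Every $v\in\B$ is a convex combination of stretch vectors. So $D_v(\gamma)\ge0$ for all closed geodesics, and we may use all of them in the definition of the norm.

\begin{corollary}\label{member}
Let $\lambda$ be chain-recurrent and $v\in\B$. Suppose that every $z\in\hat\lambda$ is a limit of points $z_n$ of closed geodesics $\gamma_n$ with $D_v(\gamma_n)\to0$. Then $v\in F_\lambda$.
\end{corollary}

\begin{proof}
Write $v=\sum\alpha_i\vst(\nu_i)$ with $\alpha_i>0$ and $\sum\alpha_i=1$. Then $E_{\nu_i}(\gamma_n)\to0$, so $z\in\hat\nu_i$ by \eqref{pointwise}. Thus every $\nu_i$ contains $\lambda$.
\end{proof}

\subsection{The cohomology class of a tangent vector}
Let $Z$ be the generator of the geodesic flow.

\begin{lemma}\label{form}
For $f\in C^2(M)$ there is a unique continuous $1$-form $\omega_f$ on $M$ such that
\begin{equation}\label{cartan}
\omega_f(Z)=f,\qquad\phi_t^*\omega_f-\omega_f=d\int_0^tf\circ\phi_s\,ds\quad(t\in\R).
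\end{equation}
Its integral over a loop of length $r\le1$ is $O(\|f\|_{C^2}\psi(r))$.
\end{lemma}

\begin{proof}
Let $Y^-$ and $Y^+$ be the horocyclic vector fields, which $D\phi_t$ multiplies by $e^{-t}$ and $e^t$ respectively. Define $\omega_f(Z)=f$ and
\[
\omega_f(Y^-)=-\int_0^\infty e^{-s}(Y^-f)\circ\phi_s\,ds,\qquad
\omega_f(Y^+)=\int_0^\infty e^{-s}(Y^+f)\circ\phi_{-s}\,ds.
\]
Evaluating on $Z$ and $Y^\pm$ verifies \eqref{cartan}. The difference of two solutions is bounded and flow-invariant, so it vanishes on $Y^\pm$. This proves uniqueness.

Between points at distance $r$, the coefficients of $\omega_f$ vary by at most
\[
C\|f\|_{C^2}\int_0^\infty e^{-s}\min(1,e^sr)\,ds=C\|f\|_{C^2}\,r\log(e/r).
\]
Subtracting a constant form in a chart gives the last assertion.
\end{proof}

By \eqref{cartan}, the integral of $\omega_f$ vanishes around the boundary of any rectangle swept out by an arc under the flow. Since $\hat U_{h_1}$ is a finite union of such rectangles, integration over staircases defines a class $c(f)\in H^1$.

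\begin{proposition}\label{compare}
If a closed geodesic $\gamma$ lies within $r_0$ of $\hat\nu$, then
\[
\Big|\int_\gamma f\,dt-c(f)([\gamma])\Big|\lesssim\|f\|_{C^2}\,E_\nu(\gamma).
\]
\end{proposition}

\begin{proof}
We use the notation of \S\ref{near} with $\lambda=\nu$. Let $\zeta_j$ be a shortest path from $p_j$ to $z_j$. By \eqref{cartan}, the integrals of $\omega_f$ over the flow segments of length $T$ from $z_j$ and from $p_j$ differ by $\int_{\phi_T\zeta_j}\omega_f-\int_{\zeta_j}\omega_f$. Summing over $j$, we express $\int_{\hat\gamma}\omega_f-\int_\gamma\omega_f$ as a sum of integrals over loops. The $j$-th loop consists of $\phi_T\zeta_j$, the short path from $\phi_Tz_j$ to $z_{j+1}$, and the reverse of $\zeta_{j+1}$. Its length is $\lesssim d_j$. Now apply Lemma~\ref{form} and \eqref{sum}.
\end{proof}

For $f=1$, the form $\omega_f$ is the contact form, which vanishes on ties. So $c(1)$ assigns to a closed directed path its length, and we denote this class by $L$ too.

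Choose a smooth family of hyperbolic metrics representing a neighbourhood of $x$ in $\teich(S)$. For $w\in T_x\teich(S)$, let $\dot g_w$ be its derivative in the direction $w$, and put $f_w(z)=\frac12\dot g_w(z,z)$. The first variation formula reads $d\ell_\gamma(w)=\int_\gamma f_w\,dt$. We set $c_w=c(f_w)$. As $f_w$ is invariant under the flip, uniqueness in Lemma~\ref{form} gives $\iota^*\omega_{f_w}=-\omega_{f_w}$. Hence $w\mapsto c_w$ is a linear map into $H^-$. For a circuit $\sigma$ of level $h$, Lemma~\ref{shadow} and Proposition~\ref{compare} give
\begin{equation}\label{circuit}
d\ell_{\gamma_\sigma}(w)=c_w(\sigma)+O(|w|he^{-2h}),\qquad|c_w(\sigma)|\lesssim|w|L(\sigma),\qquad|c_w|\lesssim|w|.
\end{equation}

\subsection{An upper bound for the deficit}

\begin{proposition}\label{upper}
Let $\nu\in\mcr$, and let $\lambda\subset\nu$ be chain-recurrent.
\begin{enumerate}
\item We have $c_{\vst(\nu)}=L$. Moreover, $D_{\vst(\nu)}(\gamma)\lesssim E_\nu(\gamma)$ for every closed geodesic $\gamma$ within $r_0$ of $\hat\nu$.
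\item If $v\in F_\lambda$, then $D_v(\gamma)\lesssim he^{-2h}$ for all $\gamma\in\Gamma_h(\lambda)$, and $c_v=L$ on $W$.
\item The vector $\vst(\nu)$ depends continuously on $\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put $v=\vst(\nu)$. In proving $c_v=L$ we allow constants to depend on $\nu$. Let $\sigma$ be a circuit of large level $h$, let $\gamma=\gamma_\sigma$, and let $t>0$ be small. The map $\Phi_t$ takes a staircase representing $\sigma$ to a chain of boundedly many leaf segments, of total length $e^tL(\sigma)$, with gaps $O(e^{-h})$. The closing lemma on $(S,x_t)$ gives $\ell_\gamma(x_t)=e^tL(\sigma)+O(e^{-h})$. Measuring the fixed curve $\gamma$ in our smooth family of metrics gives
\[
\ell_\gamma(x_t)\le\ell_\gamma(x)+t\,d\ell_\gamma(v)+Ct^2h.
\]
Hence $0\le D_v(\gamma)\lesssim e^{-h}/t+th$. Taking $t=e^{-h/2}$ and using \eqref{circuit}, we obtain $|(L-c_v)(\sigma)|\lesssim he^{-h/2}$. By Lemma~\ref{growth}(2) with $\lambda=\nu$, we have $|L-c_v|\lesssim h^2e^{-h/2}$, which tends to $0$. Thus $c_v=L$. The bound on $D_v$, with a uniform constant, is now Proposition~\ref{compare} for $f=1-f_v$.

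(2) For every $\nu'\in\mcr$ containing $\lambda$, part (1) gives
\[
D_{\vst(\nu')}(\gamma)\lesssim E_{\nu'}(\gamma)\le E_\lambda(\gamma)\lesssim he^{-2h}.
\]
This bound passes to convex combinations. By Proposition~\ref{compare}, $|(L-c_v)(\sigma)|\lesssim he^{-2h}$ on circuits of $G_h(\lambda)$. Lemma~\ref{growth}(2) then shows, as $h\to\infty$, that $L-c_v$ vanishes on $W$.

(3) Suppose that $\nu_n\to\nu$ and $\vst(\nu_n)\to v$. For $\gamma\in\Gamma_h(\nu)$, part (1) gives $D_v(\gamma)\lesssim\lim E_{\nu_n}(\gamma)\lesssim he^{-2h}$. By Lemma~\ref{shadow} and Corollary~\ref{member}, $v\in F_\nu=\{\vst(\nu)\}$.
\end{proof}

Part (3) also appears in \cite[\S2.3]{OP}.

\section{The shape of the unit ball}

\subsection{Statements of results}

\begin{theorem}\label{main}
There is a constant $C$, depending only on $x$, with the following property. Let $\lambda$ be a chain-recurrent geodesic lamination, and let $K_\lambda$ be defined by \eqref{K} using any $\nu\in\mcr$ containing $\lambda$. Then the centroid $b_\lambda$ of $F_\lambda$ satisfies
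\[
b_\lambda+C^{-1}K_\lambda\subset\B\subset b_\lambda+CK_\lambda .
\]
The second inclusion holds with any $v\in F_\lambda$ in place of $b_\lambda$. The first holds with any $v$ in the relative interior of $F_\lambda$, if its constant is allowed to depend on $v$.
\end{theorem}

This also gives a uniform description at an arbitrary unit vector $v=\sum\alpha_i\vst(\nu_i)$. Indeed, $\B-v=\sum\alpha_i(\B-\vst(\nu_i))$ by convexity. So $\B-v$ lies between $C^{-1}$ and $C$ times the Minkowski sum $\sum\alpha_iK_{\nu_i}$.

\begin{theorem}\label{modulus}
There is $\kappa>0$, depending only on $x$, such that the following holds. Let $F$ be a face of $\B$, let $v\in F$, and let $w$ be a vector with $|w|\le1$ at Euclidean distance $\delta>0$ from the linear span of $F$. Then
\[
\|v+w\|+\|v-w\|-2\ge\kappa\,\frac{\delta}{\log^2(e/\delta)}.
\]
For every $x$ there are an extreme point $v$ and vectors $w_n\to0$ for which, with $F=\{v\}$, the two sides have bounded ratio.
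\end{theorem}

\subsection{Proof of Theorem~\ref{main}}
Let $P_\lambda$ be the set of vectors $w$ with $|w|\le1$ such that $c_w(\sigma)\le he^{-2h}$ for all integers $h\ge h_0$ and all circuits $\sigma$ of $G_h(\lambda)$. By \eqref{circuit}, $C^{-1}P_\lambda\subset K_\lambda\subset CP_\lambda$, so we may work with either set. All levels in this proof are integers. There are five steps.

\medskip
(1) \emph{The second inclusion.} Let $v\in F_\lambda$ and $v+w\in\B$. Then $|w|\lesssim1$. For $\gamma\in\Gamma_h(\lambda)$, the inequality $D_{v+w}(\gamma)\ge0$ and Proposition~\ref{upper}(2) give $d\ell_\gamma(w)\le D_v(\gamma)\lesssim he^{-2h}$.

\medskip
(2) \emph{For $\nu\in\mcr$ we have $\vst(\nu)+\kappa P_\nu\subset\B$.} Put $v=\vst(\nu)$ and let $w\in P_\nu$. Fix $r\le r_0$ so small that the staircase of any closed geodesic $\gamma$ within $r$ of $\hat\nu$ lies in $\hat U_{h_0}$. We first show that such a geodesic satisfies
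\begin{equation}\label{key}
c_w([\gamma])\lesssim E_\nu(\gamma).
\end{equation}

The $j$-th arc of $\hat\gamma$ lies in a tie of some level $k_j\ge h_0$ with $k_je^{-2k_j}\lesssim\psi(d_j)$. (If $\gamma$ is a leaf, there are no such arcs.) Let $n_h$ be the number of $j$ with $k_j<h$, so that $n_{h_0}=0$. The flow segments of $\hat\gamma$ define a non-negative integral $1$-chain $z_h$ in a subdivision of $G_h$. It is a cycle if $n_h=0$, and a sum of $n_h$ directed paths otherwise. Hence any non-negative integral chain with the same boundary is a sum of circuits and at most $n_h$ embedded directed paths.

Fix a large $N$ and put $y_N=z_N$. Given a non-negative integral chain $y_h$ with $\partial y_h=\partial z_h$, decompose it in this way. Set the circuits aside, and let $y_{h-1}$ be the image of the paths in $G_{h-1}$. Then $\partial y_{h-1}=\partial z_{h-1}$. The fibres of $G_h\to G_{h-1}$ are bounded, so $y_{h-1}$ has multiplicity $O(n_h)$. It therefore yields $O(n_h)$ circuits. At level $N$ there are $O(\ell_\gamma(x))$ circuits, and at level $h_0$ no paths remain. The class $[\gamma]$ is the sum of all the circuits set aside. Thus
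\[
c_w([\gamma])\lesssim\ell_\gamma(x)Ne^{-2N}+\sum_{h=h_0}^{N-1}n_{h+1}he^{-2h}\lesssim\ell_\gamma(x)Ne^{-2N}+\sum_jk_je^{-2k_j}.
\]
Letting $N\to\infty$ and using \eqref{sum}, we get \eqref{key}.

Propositions~\ref{compare} and~\ref{lower} now give $d\ell_\gamma(w)\le CD_v(\gamma)$. So, for small $\kappa$,
\begin{equation}\label{local}
D_{v+\kappa w}(\gamma)\ge0\quad\text{for all $\gamma$ within $r$ of $\hat\nu$.}
\end{equation}

It remains to see that these geodesics suffice to compute $\|v+\kappa w\|$. The unit vector $u=(v+\kappa w)/\|v+\kappa w\|$ lies in some face $F_{\lambda'}$, and $|u-v|\lesssim\kappa$. For $z\in\hat\lambda'$ and $h\ge h_0$, Lemma~\ref{shadow} provides $\gamma\in\Gamma_h(\lambda')$ passing within $Ce^{-h}$ of $z$. It satisfies
\[
E_\nu(\gamma)\lesssim D_v(\gamma)\le D_u(\gamma)+C\kappa\ell_\gamma(x)\lesssim he^{-2h}+\kappa h .
\]
Choose first $h$ large and then $\kappa$ small, both depending only on $x$. By \eqref{pointwise}, $\hat\lambda'$ then lies within $r/2$ of $\hat\nu$.

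Now take $\gamma_h\in\Gamma_h(\lambda')$ with $h\to\infty$. Eventually $\gamma_h$ lies within $r$ of $\hat\nu$, and $D_u(\gamma_h)\to0$. Hence, by \eqref{local},
\[
\|v+\kappa w\|=\lim_{h\to\infty}\frac{d\ell_{\gamma_h}(v+\kappa w)}{\ell_{\gamma_h}(x)}\le1 .
\]

\medskip
(3) \emph{The map $w\mapsto c_w$ is an isomorphism onto $H^-$, and $|w|\asymp|c_w|$.} Both spaces have dimension $6g-6$, so we only need $|w|\lesssim|c_w|$. Suppose that there are $\nu_n\in\mcr$ and vectors $w_n$ with $|w_n|=1$ whose classes have norms $\eta_n\to0$. The image in $G_{h_0}$ of a circuit $\sigma$ of any level is a sum of $O(L(\sigma))$ circuits. Hence $|c_{w_n}(\sigma)|\le C\eta_nL(\sigma)$. As $c_{\vst(\nu_n)}=L$, the vectors $\frac12(\pm w_n-C\eta_n\vst(\nu_n))$ belong to $P_{\nu_n}$ for large $n$.

Pass to a subsequence such that $\nu_n\to\nu$ and $w_n\to w$. Step (2) and Proposition~\ref{upper}(3) give $\vst(\nu)\pm\frac\kappa2w\in\B$. This is impossible, because $\vst(\nu)$ is extreme.

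\medskip
(4) \emph{There is $v_*\in F_\lambda$ with $v_*+\kappa P_\lambda\subset\B$.} Let $\chi_h\in H^-$ be the class of the cochain on $G_h$ which is $0$ on the edges of $G_h(\lambda)$ and $1$ on the other directed edges. It vanishes on $W_h$. For a circuit $\sigma$ of $G_k$, we have $\chi_h(\sigma)\ge0$ when $h\le k$. When $h\ge k$, Lemma~\ref{growth}(1) gives $|\chi_h(\sigma)|\lesssim1+h-k$, and likewise $|\chi_h|\lesssim h$. By step (3), there is a vector $u$ with $|u|\lesssim1$ such that
\[
c_u=-\sum_{h\ge h_0}he^{-2h}\chi_h .
\]
For a circuit $\sigma$ of $G_k$ we then have
\begin{equation}\label{push}
c_u(\sigma)=-A(\sigma)+O(ke^{-2k}),\qquad A(\sigma)=\sum_{h=h_0}^khe^{-2h}\chi_h(\sigma)\ge0 .
\end{equation}

We claim that for a constant $C_1$, every $w\in P_\lambda$ satisfies
\begin{equation}\label{absorb}
c_w(\sigma)\le C_1\big(A(\sigma)+ke^{-2k}\big).
\end{equation}
Put $y_k=\sigma$. Given a non-negative integral cycle $y_h$ in $G_h$, write it as a sum of circuits. Set aside those contained in $G_h(\lambda)$, and let $y_{h-1}$ be the image of the others. The circuits set aside at levels at least $h$ lie in $W_h$, so $\chi_h(y_h)=\chi_h(\sigma)$. Hence at most $\chi_h(\sigma)$ circuits are passed down, and $y_{h-1}$ is a sum of $O(\chi_h(\sigma))$ circuits. A circuit set aside at level $h$ contributes at most $he^{-2h}$ to $c_w(\sigma)$. At level $h_0$ at most $\chi_{h_0}(\sigma)$ circuits are left over, and each contributes $O(1)$. Summing gives \eqref{absorb}.

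By \eqref{push} and \eqref{absorb}, $C_1u+P_\lambda\subset C_2P_\nu$ for a constant $C_2$. Let $\kappa$ be the constant of step (2), and put $v_*=\vst(\nu)+(\kappa C_1/C_2)u$. Then $v_*+(\kappa/C_2)P_\lambda\subset\B$, and in particular $v_*\in\B$.

If $\sigma$ is a circuit of $G_k(\lambda)$, then $A(\sigma)=0$. So \eqref{push}, \eqref{circuit} and Proposition~\ref{upper}(2) give $D_{v_*}(\gamma_\sigma)\lesssim ke^{-2k}$. By Lemma~\ref{shadow} and Corollary~\ref{member}, $v_*\in F_\lambda$.

\medskip
(5) \emph{The first inclusion.} A point $v$ of the relative interior of $F_\lambda$ can be written as $\alpha v_*+(1-\alpha)v'$ with $v'\in F_\lambda$ and $\alpha>0$. By step (4) and convexity, $v+\alpha\kappa P_\lambda\subset\B$.

Minkowski's inequality for the centroid says that $b_\lambda-F_\lambda\subset n(F_\lambda-b_\lambda)$, where $n=\dim F_\lambda$. So for $v=b_\lambda$ we can take $\alpha=1/(n+1)\ge1/(6g-6)$. This completes the proof. \qed

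\subsection{The norm near a unit vector}
For real $h\ge h_0$ and $c\in H^1$, let $m_h(c)$ be the maximum of $c(\sigma)/L(\sigma)$ over the circuits $\sigma$ of $G_h(\lambda)$. This is also the maximum over all closed directed paths, so it is non-increasing in $h$. We write $m_h(w)$ for $m_h(c_w)$.

\begin{proposition}\label{norm}
Let $v\in F_\lambda$.
\begin{enumerate}
\item If $|w|\le1$ and $h\ge h_0$, then $\|v+w\|-1\ge m_h(w)-Che^{-2h}$.
\item If $v$ is in the relative interior of $F_\lambda$, there is $\kappa_v>0$ such that $\|v+w\|-1\le m_h(w)$ whenever $h$ is large and $|w|\le\kappa_ve^{-2h}$.
\item A vector $w$ is parallel to $F_\lambda$ if and only if $c_w$ vanishes on $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Take a circuit $\sigma$ realising $m_h(w)$ and put $\gamma=\gamma_\sigma$. Then
\[
\|v+w\|-1\ge\frac{d\ell_\gamma(w)-D_v(\gamma)}{\ell_\gamma(x)}.
\]
Apply Propositions~\ref{compare} and~\ref{upper}(2).

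(2) Let $h$ be so large that $W_h=W$. Put $t=m_h(w)$ and $w'=(w-tv)/(1+t)$, so that $|w'|\lesssim|w|$. Let $\sigma$ be a circuit of $G_k(\lambda)$. If $k\ge h$, then $c_v(\sigma)=L(\sigma)$, and so $c_{w'}(\sigma)\le0$. If $k<h$, then $c_{w'}(\sigma)\lesssim k|w|\le\kappa_vke^{-2k}$. Hence $w'\in C\kappa_vP_\lambda$. For small $\kappa_v$, Theorem~\ref{main} shows that $v+w'=(v+w)/(1+t)$ lies in $\B$.

(3) If $c_w$ vanishes on $W$, then it vanishes on all circuits of $G_h(\lambda)$ for large $h$. So small multiples of $\pm w$ lie in $P_\lambda$, and $b_\lambda\pm\eps w\in\B$ for small $\eps$. These points lie in $F_\lambda$ because it is a face. The converse follows from Proposition~\ref{upper}(2).
\end{proof}

Part (3) determines $\dim F_\lambda$, for which a formula was first given in \cite{OP}.

\subsection{Proof of Theorem~\ref{modulus}}
Let $F=F_\lambda$ and $\Delta=\|v+w\|+\|v-w\|-2$. By Proposition~\ref{norm}(1),
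\[
m_h(w)+m_h(-w)\le\Delta+Che^{-2h}.
\]
The left side is the oscillation of $c_w(\sigma)/L(\sigma)$ over the circuits of $G_h(\lambda)$. So, with $a=m_h(w)$, each of these circuits satisfies $|(c_w-aL)(\sigma)|\lesssim h(\Delta+he^{-2h})$. By Lemma~\ref{growth}(2) and Proposition~\ref{upper}(2), the restriction of $c_{w-av}$ to $W$ has norm $\lesssim h^2(\Delta+he^{-2h})$.

Extend this restriction to $H_1$ without increasing its norm, and take the anti-invariant part of the extension. Since $W$ is invariant under $\iota$, the result is still an extension. By step (3) above it equals $c_{w'}$, where $|w'|\lesssim h^2(\Delta+he^{-2h})$. By Proposition~\ref{norm}(3), $w-av-w'$ is parallel to $F$. Therefore
\[
\delta\le|w'|\le Ch^2\Delta+Ch^3e^{-2h}.
\]
For $h=\log(e/\delta)+C'$ with $C'$ a large constant, the last term is at most $\delta/2$. This proves the inequality. Its optimality is proved at the end of \S\ref{typical}. \qed

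\section{Orders of contact}

Fix $v$ in the relative interior of $F_\lambda$ and a vector $w$. In this section constants may depend on $\lambda$, $v$ and $w$. For small $\eps>0$, put
\[
h_-=\tfrac12\log(1/\eps)-C,\qquad h_+=\tfrac12\log(1/\eps)+2\log\log(1/\eps).
\]
Proposition~\ref{norm} gives
\begin{equation}\label{sandwich}
m_{h_+}(w)-\frac{C}{\log^3(1/\eps)}\le\frac{\|v+\eps w\|-1}{\eps}\le m_{h_-}(w).
\end{equation}
It therefore remains to find the asymptotics of $m_h$.

\subsection{Laminations with finitely many leaves}
Suppose that $\lambda$ has finitely many leaves. Let $a$ be the maximum of $d\log\ell_\gamma(w)$ over its closed leaves. We form a directed graph $Q$. Its vertices are the oriented closed leaves attaining this maximum, and its edges are the oriented non-closed leaves which spiral from a vertex to a vertex.

Along each vertex the function $f_w-a$ has integral zero, so it has a primitive $p$. An edge is an orbit $l(t)$, asymptotic as $t\to\pm\infty$ to parametrised closed orbits $l^\pm(t)$. We give it the weight
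\[
k_l=\lim_{T\to\infty}\Big(\int_{-T}^T(f_w-a)(l(t))\,dt-p(l^+(T))+p(l^-(-T))\Big).
\]
The convergence is exponentially fast, and sums of weights over directed cycles do not depend on the primitives. Let $b$ be the largest of $0$ and the mean weights of the directed cycles of $Q$.

\begin{theorem}\label{finite}
If $\lambda$ has finitely many leaves and $v$ is in the relative interior of $F_\lambda$, then as $\eps\to0^+$,
\[
\|v+\eps w\|=1+a\eps+\frac{b\,\eps}{\log(1/\eps)}+O\Big(\frac{\eps\log\log(1/\eps)}{\log^2(1/\eps)}\Big).
\]
\end{theorem}

\begin{proof}
Let $l$ be an oriented non-closed leaf. Lift a closed leaf onto which it spirals to the line $\xi=0$. The lifts of leaves asymptotic to this line at $\infty$ are vertical lines, whose abscissae form finitely many geometric progressions. So in the universal cover, the distance from $l(t)$ to all other leaves of $\lambda$ is $\asymp e^{-|t|}$.

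Consider the tie of level $h$ through $l(t)$. By Lemma~\ref{ties}, it contains no other point of $\hat\lambda$ when $|t|\le h-C$. By \S\ref{near}(a), it meets a closed leaf when $|t|\ge h+C$. Thus $G_h(\lambda)$ consists of an unbranched arc of length $2h+O(1)$ for each such $l$, together with a part of bounded total length. Each component of that part lies within $Ce^{-h}$ of one oriented closed leaf.

A circuit using none of the long arcs winds around a closed leaf. On such circuits $c_w-aL\le0$, with equality on the vertices of $Q$.

Any other circuit $\sigma$ runs through the long arcs of distinct leaves $l_1,\dots,l_n$, and has length $2hn+O(1)$. If some $l_i$ is not an edge of $Q$, then $(c_w-aL)(\sigma)\le-\kappa h+O(1)$, which is negative for large $h$. Otherwise $l_1,\dots,l_n$ form a directed cycle of $Q$. The passages between the long arcs have bounded length and follow closed leaves within $Ce^{-h}$. Therefore
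\[
(c_w-aL)(\sigma)=k_{l_1}+\dots+k_{l_n}+O(e^{-h}).
\]
Conversely, every embedded directed cycle of $Q$ is realised by a closed directed path satisfying the same two estimates. Hence $m_h(w)=a+b/(2h)+O(h^{-2})$, and we conclude by \eqref{sandwich}.
\end{proof}

\subsection{Typical measured laminations}\label{typical}
Let $\mathcal Q$ be the moduli space of unit area quadratic differentials of genus $g$ with simple zeros. We let the Teichm\"uller flow $g_t$ contract the horizontal direction by $e^{-t}$. The Masur--Veech measure on $\mathcal Q$ is finite and ergodic \cite{Ma,Ve}. On the cone over $\mathcal Q$ it is locally the product of the Thurston measures on horizontal and vertical foliations.

Let $H^-(q)$ be the anti-invariant real cohomology of the double cover defined by $\sqrt q$, with its Hodge norm $|\cdot|_q$. Parallel transport along $g_t$ defines the Kontsevich--Zorich cocycle on this bundle. Its Lyapunov exponents
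\[
1=\theta_1>\theta_2>\dots>\theta_{6g-6}=-1
\]
are distinct by \cite[Theorem 10.1]{BDGGS}.

By Oseledets' theorem, for almost every $q$ there is a complete flag $H^-(q)=E_1\supset E_2\supset\cdots$ such that $|c|_{g_tq}=e^{(\theta_i+o(1))t}$ for $c\in E_i\setminus E_{i+1}$. The hyperplane $E_2$ is the symplectic orthogonal of the class $\operatorname{Im}\sqrt q$. This class spans $E_{6g-6}$, and its norm is a constant times $e^{-t}$.

\begin{theorem}\label{KZ}
For almost every measured lamination $\mu$, the support $\lambda$ of $\mu$ belongs to $\mcr$, and the following holds at every $x\in\teich(S)$. There is a complete flag
\[
\ker d\ell_\mu=V_2\supset V_3\supset\dots\supset V_{6g-6}\supset V_{6g-5}=\{0\}
\]
such that, for $w\in V_i\setminus V_{i+1}$,
\[
\|\vst(\lambda)+\eps w\|=1+\eps\,(\log1/\eps)^{\theta_i-1+o(1)}\qquad(\eps\to0^+).
\]
\end{theorem}

\begin{proof}
We first compute on a flat surface, and then pass to $x$.

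\medskip
(1) Let $q$ have no horizontal or vertical saddle connections. Slit it along the initial segments of length $h$ of all horizontal separatrices, and collapse the resulting vertical segments to points. Let $G_h(q)$ be the orientation cover of the train track so obtained. Define $m^q_h(c)$ as the maximum of $c(\sigma)/L(\sigma)$ over its circuits. Scaling gives
\begin{equation}\label{scale}
m^q_h(c)=h^{-1}m_1^{g_tq}(c)\qquad(h=e^t).
\end{equation}

The heights of the rectangles define a cycle in $G_1(q)$ which is positive on every edge. Its annihilator in $H^-(q)$ is $E_2$. This cycle is a combination of all the circuits with positive coefficients, and the circuits span the homology. Hence $m_1^q(c)>0$ for every non-zero $c\in E_2$. So there is a finite measurable function $K(q)$ such that
\[
K(q)^{-1}|c|_q\le m_1^q(c)\le K(q)|c|_q\qquad(c\in E_2).
\]

The function $K$ is bounded on a set of positive measure. By the ergodic theorem, for almost every $q$ there are times $t_n\to\infty$ with $t_{n+1}/t_n\to1$ along which $K(g_{t_n}q)$ is bounded. For $c\in E_i\setminus E_{i+1}$ with $i\ge2$, equation \eqref{scale} gives
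\begin{equation}\label{exponent}
m_h^q(c)=h^{\theta_i-1+o(1)}
\end{equation}
along the sequence $h=e^{t_n}$. Since $m_h^q(c)$ is monotone in $h$, this holds as $h\to\infty$ without restriction. Moreover,
\begin{equation}\label{bottom}
m_h^q(\pm\operatorname{Im}\sqrt q)=O(h^{-2})\qquad\text{for }h=e^{t_n}.
\end{equation}
By Fubini's theorem, almost every $\mu$ is, up to scale, the horizontal foliation of such a $q$. Its support $\lambda$ then belongs to $\mcr$.

\medskip
(2) By Thurston's parametrisation of $\teich(S)$ by horocyclic foliations \cite[\S9]{ThM}, there is $x'\in\teich(S)$ whose horocyclic foliation with respect to $\lambda$ is the vertical foliation of $q$. One recovers $q$ from $(S,x')$ by collapsing each complementary triangle to a tripod, preserving length along leaves; see \cite{Mi,Wr}. Each hexagon of level $h$ collapses to three horizontal slits of length $h$, and ties become vertical segments. So, for large $h$, the graph $G_h$ of $(x',\lambda)$ is $G_h(q)$. Its group $H^-$ is $H^-(q)$, because the loops around the branch points are invariant under the involution.

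\medskip
(3) The geodesic flows of $x$ and $x'$ are related by a bi-H\"older orbit equivalence which commutes with the flip and respects free homotopy classes \cite[\S19.1]{KH}. It matches the two copies of $\hat\lambda$.

Since $\hat\lambda=\bigcap_h\hat U_h$, the group $H^1$ is the \v Cech cohomology of $\hat\lambda$. It is thus the direct limit of the cohomology groups of the neighbourhoods of $\hat\lambda$ in $M$. For $\gamma$ close enough to $\hat\lambda$, the number $c([\gamma])$ is the value on $\gamma$ of an extension of $c$ to a neighbourhood. So the orbit equivalence identifies the groups $H^-$ of $x$ and $x'$, preserving $c([\gamma])$ for such $\gamma$.

Let $A$ be a large constant, and take a circuit $\sigma$ of level $Ah$ for one of the two metrics. By H\"older continuity, $\gamma_\sigma$ lies within $\kappa e^{-h}$ of $\hat\lambda$ for the other metric. There it defines a closed directed path of level $h$, of comparable length, on which $c$ has the same value. Hence, for non-zero $c\in E_2$ and large $h$,
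\[
m^q_{Ah}(c)\le A\,m_h(c)\qquad\text{and}\qquad m_{Ah}(c)\le A\,m_h^q(c).
\]
It follows that \eqref{exponent} holds for $m_h$. Likewise \eqref{bottom} holds for $m_h$ along a sequence $h\to\infty$.

\medskip
(4) Let $V_i$ be the preimage of $E_i$ under the isomorphism $w\mapsto c_w$. The asymptotic formula follows from \eqref{sandwich}, since $\theta_i-1\ge-2$.

Finally, for $w\in V_2$ we have
\[
1\pm\eps\,d\log\ell_\mu(w)\le\|\vst(\lambda)\pm\eps w\|=1+o(\eps).
\]
So the hyperplane $V_2$ is $\ker d\ell_\mu$.
\end{proof}

\begin{proof}[Proof of optimality in Theorem~\ref{modulus}]
In the situation above, take $v=\vst(\lambda)$ and a non-zero $w\in V_{6g-6}$. Since $d\ell_\mu(w)=0$, the vector $w$ is not a multiple of $v$. By step (3) of the last proof, there is a sequence $h_n\to\infty$ with $m_{h_n}(\pm w)=O(h_n^{-2})$. Put $\eps_n=\kappa e^{-2h_n}$ with $\kappa$ small. Proposition~\ref{norm}(2) gives
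\[
\|v+\eps_nw\|+\|v-\eps_nw\|-2=O\big(\eps_n/\log^2(1/\eps_n)\big),
\]
whereas the distance from $\eps_nw$ to $\R v$ is a positive constant times $\eps_n$.
\end{proof}

\end{document}
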